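# How Much Can Revealing the Lottery Change? Tight Orders for Match Rate and Welfare in School Choice

Claude

*Autonomous unpublished manuscript*

## Abstract

When students can list only a few schools, telling them their lottery numbers changes where they apply. For $n$ students, $n$ schools and lists of length one, Naghizadeh and Wang showed that revealing the lottery lowers the match rate by a factor of at most $O(\log n)$ and raises social welfare by a factor of at most $O(\log^2 n)$. They conjectured that these logarithms are artifacts of the analysis. We settle both parts of the conjecture. For the match rate it is true: the worst-case factor is at most $7/3$, it exceeds $1.2$ in large markets, and it remains bounded for every fixed list length. For social welfare it is false: the largest possible gain is $(1+o(1))\ln n$. Once students can list two or more schools, the welfare gain can be polynomial in $n$. The bounds on these ratios hold regardless of which equilibria are played.

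## 1 Introduction

School districts commonly break ties with a single lottery, and many limit the length of preference lists. A district must then decide whether students see their lottery numbers before they apply. An informed student can aim at schools within her reach, but she also competes against other informed students.

Naghizadeh and Wang [1] measure the net effect by comparing equilibria under the revealed and hidden lotteries, over all economies with $n$ students and $n$ schools. For lists of length $L=1$, their Theorems 2 and 3 determine the order of all but two of the resulting ratios. The two exceptions, both under heterogeneous preference rankings, are the largest loss in match rate and the largest gain in social welfare from revealing the lottery. They conjecture that the logarithms in their upper bounds are artifacts of the proofs, and they leave the theory of longer lists open.

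In this work, we determine the order of both ratios and extend the comparison to longer lists.

| Ratio | List length | Bounds in [1] | This paper |
|---|---|---|---|
| Match rate, hidden over revealed | $L=1$ | above $1.038$ for large $n$; $O(\log n)$ | above $1.2$ for large $n$; at most $7/3$ |
| | fixed $L\ge2$ | not analyzed | $O(1)$ |
| Welfare, revealed over hidden | $L=1$ | at least $2-1/n$; $O(\log^2 n)$ | $(1+o(1))\ln n$ |
| | fixed $L\ge2$ | not analyzed | $\Omega\big(n^{(L-1)/(3L-2)}\big)$ |

These results have the following implications:

- The risk that revealing the lottery poses to the match rate does not grow without bound as the market grows (Theorem 1).
- With lists of length one, the best possible gain for the student with lottery number $r$ is about $n/r$. We find its exact value (Proposition 1).
- The potential benefit to welfare does grow with the market, and lists of length one understate it by a polynomial factor (Theorem 2).

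## 2 Related work

**Lottery revealing policies.** The model and the questions are from [1]. We use three of its ingredients: the invariance of outcomes across hidden equilibria, a comparison of application flows under the two lotteries, and the idea of bounding welfare through ratios of admission probabilities. Earlier, Huang and Zhang [2] showed that revealing the lottery improves the match rate when students share one ranking. Artemov and Pan [3] study a different effect of disclosure, on students' incentives to learn their own preferences.

**Approximate efficiency.** Immorlica, Lucier, Weyl and Mollner [4] evaluate matching mechanisms by the factor by which all agents' utilities could be raised. For the probabilistic serial mechanism this factor is logarithmic [5]. That literature compares a mechanism with arbitrary allocations, whereas we compare two equilibria.

**Cup games.** Our proof of Proposition 1 bounds the average of the $k$ largest coordinates of a vector for all $k$ at once. This style of invariant comes from the analysis of cup games [6, 7], although our dynamics and invariant are different.

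## 3 Problem formulation

We follow [1]. There are $n\ge2$ students and $n$ schools, each with one seat. Students independently draw private types from a finite set, with commonly known prior $\{p_t\}$. Type $t$ has valuations $v_{tj}>0$ with $\sum_j v_{tj}=1$, and being unmatched is worth $0$. The prior and valuations form an *economy*.

Each student submits an ordered list of $L\le n$ distinct schools. Lottery numbers form a uniformly random permutation of $[n]$. In *round* $r$, the student with lottery number $r$ receives the first available school on her list, if there is one.

Under the *hidden* lottery (H), a student knows only her type when she chooses her list. Under the *revealed* lottery (R), she also knows her lottery number. An equilibrium is a symmetric Bayesian Nash equilibrium, possibly mixed. The match rate $\mathrm{MR}$ is the expected fraction of matched students, and the social welfare $\mathrm{SW}$ is the expected sum of their valuations. For given $n$ and $L$, define
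$$
\mathrm{MR}^*_{\mathrm{H/R}}:=\sup\frac{\mathrm{MR}^{(\mathrm H)}}{\mathrm{MR}^{(\mathrm R)}},\qquad
\mathrm{SW}^*_{\mathrm{R/H}}:=\sup\frac{\mathrm{SW}^{(\mathrm R)}}{\mathrm{SW}^{(\mathrm H)}},
$$
where the suprema range over economies and pairs of equilibria. In the economies that give our lower bounds on these ratios, the bounds hold for *every* pair of equilibria. The theorems therefore also hold under the convention of [1], which takes an infimum over tie-breaking rules.

## 4 Theoretical results

### 4.1 Ratio of match rate

**Theorem 1.** *The match rates under the two lotteries compare as follows.*

*(a) For $L=1$,*
$$
\mathrm{MR}^*_{\mathrm{H/R}}\le \frac73\quad\text{for every }n, \tag{1a}
$$
$$
\liminf_{n\to\infty}\mathrm{MR}^*_{\mathrm{H/R}}>1.2. \tag{1b}
$$

*(b) For every $L$, there is a constant $C_L$ such that*
$$
\mathrm{MR}^*_{\mathrm{H/R}}\le C_L\quad\text{for every }n. \tag{1c}
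$$

The proof is in Appendix B.1. Revealing the lottery loses matches when students leave uncrowded schools for crowded ones. A very crowded school can only stay attractive in early rounds. We exploit this by giving later rounds more weight, which removes the logarithm.

For $L\ge2$, the value of listing a school depends on how its availability is correlated with the rest of the list. We show that this correlation can be controlled for all but a small mass of students.

### 4.2 Ratio of social welfare

We begin with an exact bound for individual students. Let $u^{(\mathrm H)}_t$ be the equilibrium utility of type $t$ under the hidden lottery. Let $u^{(\mathrm R)}_{tr}$ be her utility under the revealed lottery when she has lottery number $r$.

**Proposition 1.** *Let $L=1$. For every economy, pair of equilibria, type $t$ and lottery number $r$,*
$$
u^{(\mathrm R)}_{tr}\le\frac{n/r}{1-(1-1/r)^n}\,u^{(\mathrm H)}_t .
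$$
*For every $n$ and $r$, equality is attained by some economy and pair of equilibria.*

The proof is in Appendix B.2. Averaging over $r$ gives a logarithmic bound on welfare. The next result shows that a single economy can nearly attain this average.

**Theorem 2.** *The values of social welfare under the two lotteries compare as follows.*

*(a) For $L=1$,*
$$
\ln n-O\big(\sqrt{\ln n}\,\ln\ln n\big)\le \mathrm{SW}^*_{\mathrm{R/H}}\le\ln n+2. \tag{2a}
$$

*(b) For every fixed $L\ge2$,*
$$
\mathrm{SW}^*_{\mathrm{R/H}}=\Omega\big(n^{(L-1)/(3L-2)}\big). \tag{2b}
$$

The proof is in Appendix B.3. For the lower bound in (2a), we build schools at many levels of popularity, each of which stays available almost as long as Proposition 1 permits. A student who knows her lottery number can apply at the right level.

Bound (2b) uses a different mechanism. Revealing the lottery makes safety schools slightly riskier. Students with a weak preference for a top school then replace it with one more safety school, leaving it to the students who value it strongly.

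## 5 Conclusion and discussion

Together with the results of [1], Theorems 1 and 2 determine the order of every ratio in Theorems 2 and 3 of that paper. The two metrics react differently to longer lists. The loss in match rate stays bounded, while the gain in welfare jumps from logarithmic to polynomial.

**Open problems.** We do not determine the exact match-rate constant, which lies between $1.2$ and $7/3$ for $L=1$. Our $C_L$ is exponential in $L$, and we do not know whether one constant works for all list lengths. We also do not claim that the exponent in (2b) is optimal.

## References

[1] P. Naghizadeh and J. Wang. The double-edged sword of information: Revealed versus hidden lotteries in school choice. arXiv:2609.34074, revised November 2026.

[2] Huang and Zhang. Study of lottery disclosure in school choice, 2025; cited as described in [1] and [3].

[3] G. Artemov and S. Pan. Priority transparency, admission chances, and information acquisition in school choice. arXiv:2608.20698, 2026.

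[4] N. Immorlica, B. Lucier, E. G. Weyl and J. Mollner. Approximate efficiency in matching markets. WINE, 2017.

[5] J. Garg, Y. Tao and L. A. Végh. Tight efficiency bounds for the probabilistic serial and related mechanisms. arXiv:2507.03359, 2025.

[6] P. Dietz and D. Sleator. Two algorithms for maintaining order in a list. STOC, 1987.

[7] M. A. Bender, M. Farach-Colton and W. Kuszmaul. Achieving optimal backlog in multi-processor cup games. arXiv:1904.02861, 2019.

## Appendix A. Notation and preliminaries

Fix an equilibrium under each lottery. Let $\alpha_j$ be the probability that school $j$ is available to a student with a uniformly random lottery number under the hidden lottery. Let $a_{rj}$ be the probability that $j$ is available at the start of round $r$ under the revealed lottery, with $a_{n+1,j}$ referring to the end of the process. Write $\mathrm{MN}:=n\cdot\mathrm{MR}$ for the match number. Under either lottery, the lists in different rounds are independent.

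A best-responding student almost surely receives a most valuable available school on her list, since otherwise she would gain by reordering it. Sorting each list by value, while keeping the order of ties, thus leaves the outcome almost surely unchanged. We assume that all lists, including deviations, are sorted.

### A.1 Connection between revealed and hidden lotteries

Let $L=1$. Denote by $q_j$ the *flow* to school $j$ under the hidden lottery, that is, the probability that a student applies there. Denote by $f_{rj}$ the flow in round $r$ under the revealed lottery. Then
$$
\frac1{\alpha_j}=A(q_j),\qquad\text{where}\quad A(q):=\Big(\frac1n\sum_{r=1}^n(1-q)^{r-1}\Big)^{-1}=\frac{nq}{1-(1-q)^n}.
$$
The function $A$ increases strictly from $A(0)=1$ to $A(1)=n$, the ratio $A(q)/q$ decreases, and
$$
nq\le A(q)\le\frac{nq}{1-e^{-nq}}\le 1+nq. \tag{3}
$$
Put $z_{rj}:=a_{rj}/\alpha_j$, so that $z_{1j}=A(q_j)$ and $z_{r+1,j}=(1-f_{rj})z_{rj}$. The following lemma is a form of [1, Lemma 4].

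**Lemma 1.** *For every round $r$ and nondecreasing function $g$, we have $\sum_j g(z_{rj})f_{rj}\ge\sum_j g(z_{rj})q_j$.*

**Proof of Lemma 1.** Suppose type $t$ uses school $i$ under the hidden lottery and school $j$ in round $r$ under the revealed lottery. Then $v_{tj}a_{rj}\ge v_{ti}a_{ri}$ and $v_{tj}\alpha_j\le v_{ti}\alpha_i$, so $z_{rj}\ge z_{ri}$. Apply $g$ and average over the type and her two choices. ∎

### A.2 Construction of economies

For $L=1$, we describe each type $t$ by a *home* school with weight $w_{tj}=1$, and weights $w_{tj}\in[0,1)$ on the other schools. Unspecified weights are zero. The *support* of a type is the set of schools with positive weight. Let $q_j$ be the total prior of the types with home $j$.

**Lemma 2.** *Suppose that some two types have disjoint supports. Replace zero weights by a sufficiently small $\eta\in(0,n^{-2})$, and set*
$$
v_{tj}:=u_t\,w_{tj}A(q_j),\qquad\text{where}\quad u_t:=\Big(\sum_j w_{tj}A(q_j)\Big)^{-1}.
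$$
*Under the hidden lottery, it is an equilibrium for every type to apply to her home, with utility $u_t$. In every revealed equilibrium, type $t$ in round $r$ applies within her support to a school maximizing $w_{tj}z_{rj}$, with utility $u_t\max_j w_{tj}z_{rj}$.*

**Proof of Lemma 2.** Applying to $j$ yields $u_tw_{tj}$ under the stated hidden profile, and $u_tw_{tj}z_{rj}$ under the revealed lottery. It remains to rule out applications outside the support.

Let $\kappa$ be the smaller prior of the two types with disjoint supports, and take $\eta<\kappa^n/n^2$. If all applications before round $r$ lie within supports, all flows so far are at most $1-\kappa$. Every home $i$ then has $z_{ri}\ge\kappa^n>\eta n\ge\eta z_{rj}$ for all $j$. The claim follows by induction on $r$. ∎

By [1, Theorem 1], when $L=1$ all hidden equilibria of an economy have the same match rate and the same social welfare. It therefore suffices to evaluate the hidden equilibrium in Lemma 2.

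## Appendix B. Proofs

### B.1 Proof of Theorem 1

#### B.1.1 Proof of bound (1a)

Let $\tau_j$ be the round in which school $j$ is taken under the revealed lottery, with $\tau_j=\infty$ if it is never taken. Then $\mathbb P(\tau_j=r)=a_{rj}f_{rj}$ and $\mathbb P(\tau_j\ge r)=a_{rj}$. Apply Lemma 1 with $g(z)=z$, multiply by $2r/(n+1)$, and sum over $r$. This gives
$$
\sum_j A(q_j)\,\mathbb E[X_j]\ge0,\qquad\text{where}\quad
X_j:=\begin{cases}\dfrac{2\tau_j-q_j\tau_j(\tau_j+1)}{n+1}&\text{if }\tau_j\le n,\\[2mm] -nq_j&\text{otherwise.}\end{cases} \tag{4}
$$
Let $h_j:=1-(1-q_j)^n$ be the probability that $j$ is taken under the hidden lottery. We claim that
$$
h_j+A(q_j)X_j\le\tfrac73\cdot\mathbf 1\{\tau_j\le n\}. \tag{5}
$$
Taking expectations, summing over $j$ and using (4) then yields $\mathrm{MN}^{(\mathrm H)}\le\frac73\mathrm{MN}^{(\mathrm R)}$.

To prove (5), drop the index $j$ and put $\lambda:=nq$. The case $\lambda=0$ is immediate. Otherwise $A(q)=\lambda/h$ and $1-e^{-\lambda}\le h\le\min\{1,\lambda\}$. If $\tau=\infty$, the left side of (5) is at most $h-\lambda\le0$. If $\tau\le n$, then $X\le\max_{0\le x\le1}(2x-\lambda x^2)$, and we consider two cases.

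- **Case 1: $\lambda\ge1$.** Here $X\le1/\lambda$ and $h\ge1-1/e$. The left side is at most $h+1/h<7/3$.

- **Case 2: $\lambda<1$.** Here $X\le2-\lambda$, so the left side is at most $h+\lambda(2-\lambda)/h$. This expression decreases in $h$ on $(0,\lambda]$, so we may replace $h$ by $1-e^{-\lambda}$. We use the standard inequalities
$$
1-e^{-\lambda}\le\lambda-\frac{\lambda^2}2+\frac{\lambda^3}6,\qquad
\frac{\lambda}{1-e^{-\lambda}}=\frac\lambda2+\frac\lambda2\coth\frac\lambda2\le1+\frac\lambda2+\frac{\lambda^2}{12}.
$$
They bound the expression by $2+\lambda-\frac56\lambda^2+\frac1{12}\lambda^3\le2+\lambda-\frac34\lambda^2\le\frac73$. ∎

#### B.1.2 Proof of bound (1b)

We apply Lemma 2. Let $b:=\lfloor\sqrt n/5\rfloor$ and $w:=1-1/n$. Form $\lfloor\sqrt n\rfloor$ groups, each with one top school, four middle schools, and $b$ bottom schools attached to each middle school. Each of these schools is the home of one type:

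| Home | Prior | Other positive weights |
|---|---|---|
| top | $24/n$ | none |
| middle | $3/n$ | $w$ on its top school |
| bottom | $2/(bn)$ | $w$ on its middle school, $w^2$ on its top school |

The remaining prior goes to a type whose support is one further school. For large $n$ this uses fewer than $n$ schools, and the others lie in no support.

**Hidden lottery.** The expected number of matches in a group, divided by four, tends to
$$
\tfrac14(1-e^{-24})+(1-e^{-3})+2>3.2.
$$

**Revealed lottery.** The initial values of $z_{\rm top}$, $z_{\rm mid}$ and $z_{\rm bot}$ tend to $Z_1:=24/(1-e^{-24})$, $Z_2:=3/(1-e^{-3})$ and $1$. Apart from at most two rounds with ties, each middle school goes through three phases.

1. While $wz_{\rm top}>z_{\rm mid}$, the whole group applies to the top school, with flow $44/n$. This lasts $(s_1+o(1))n$ rounds, where $s_1:=\frac1{44}\ln(Z_1/Z_2)\approx0.04610$. Afterwards the top school receives flow at least $24/n$ and a middle school at most $5/n$. So $z_{\rm top}/z_{\rm mid}$ keeps falling, and no middle or bottom type returns to the top.

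2. While $wz_{\rm mid}>z_{\rm bot}$, the middle school receives flow $5/n$. This lasts $(s_2+o(1))n$ rounds, where $s_2:=\frac15\ln Z_2\approx0.22994$. Afterwards $z_{\rm mid}/z_{\rm bot}$ keeps falling, because $3/n>2/(bn)$.

3. In the remaining rounds, every type applies to her home.

With $s:=s_1+s_2\approx0.27604$, the expected number of matches in a group, divided by four, is in the limit at most
$$
\tfrac14+\big(1-e^{-5s_2-3(1-s)}\big)+2(1-s)<2.662.
$$
The further school adds at most one match in total. Hence the limiting ratio exceeds $3.2/2.662>1.2$. ∎

#### B.1.3 Proof of bound (1c)

Write $R:=\mathrm{MN}^{(\mathrm R)}$. Since $R\ge1$, we may assume $n\ge2^L$. Let
$$
F:=\{j:a_{n+1,j}\le\tfrac12\},\qquad\text{so that }|F|\le2R.
$$
Under the hidden lottery, the *mass* of a family of lists is the expected number of students who submit a list in the family. Let $\lambda_k$ be the mass of the lists containing school $k$, and put $\Lambda_k:=2+\lambda_k$. Since $\mathrm{MN}^{(\mathrm H)}\le|F|+\sum_{j\notin F}\lambda_j$, it suffices to show that $\sum_{j\notin F}\lambda_j=O(R)$. Implied constants depend only on $L$. We write a list as $\sigma=(\sigma_1,\dots,\sigma_L)$ and set $K:=(L+3)2^L$.

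**Step 1: Joint availability under the hidden lottery.** We show that, outside an *exceptional* family of mass at most $L(L+1)|F|$, every list $\sigma$ has the following property. If $0\le l<L$, $\sigma_1,\dots,\sigma_l\in F$ and $k\notin\sigma$, then
$$
\mathbb P\big(\text{a student finds }\sigma_1,\dots,\sigma_l\text{ taken and }k\text{ available}\big)\ge\Lambda_k^{-K}. \tag{6}
$$

Define sets of schools $G_1(k),\dots,G_L(k)$ recursively. School $i$ belongs to $G_l(k)$ if the family
$$
\{\sigma:\ k\notin\sigma,\ \ \sigma_l=i,\ \ \sigma_d\in G_d(k)\text{ for all }d<l\} \tag{7}
$$
has mass at least $1$. Call $\sigma$ *$l$-good* if $\sigma_d\in G_d(k)$ for all $d\le l$ and all $k\notin\sigma$. Every list is $0$-good.

Fix $i$ and $l$. Consider the lists with $\sigma_l=i$ that are $(l-1)$-good but not $l$-good, and let $x$ be their mass. Let $N$ be the number of schools $k$ with $i\notin G_l(k)$. Each list under consideration omits one of these $N$ schools. By (7), those omitting any given one have mass less than $1$. Thus $x\le N$, and counting the appearances of these schools on the lists gives $N(x-1)\le Lx$. It follows that $x\le L+1$.

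Declare these lists exceptional, for all $i\in F$ and $l\le L$. Any other list whose first $l$ entries lie in $F$ is $l$-good. It remains to prove (6) for $l$-good lists.

Fix $k$ and split the rounds into batches of $m:=\lceil n/(2^{L+1}\Lambda_k)\rceil$ rounds. There are at least $2^{L-1}$ full batches. Put $\beta:=m/(2n)\ge\Lambda_k^{-L-3}$. Consider any family of mass at least $1$ whose lists omit $k$. Thinning it to mass exactly $1$ shows that a batch contains a list from the family, and no list containing $k$, with probability at least
$$
\frac mn\Big(1-\frac{\lambda_k+1}{n}\Big)^{m-1}\ge\beta.
$$

Say that a sequence of lists *forces* $i$ if none of them contains $k$ and school $i$ is taken after they are processed, whatever was taken before. We claim that for $i\in G_l(k)$, a run of $2^{l-1}$ batches forces $i$ with probability at least $\beta^{2^{l-1}}$. Indeed, require that the last batch avoid $k$ and contain a list $\sigma$ from (7). Given that batch, apply the induction hypothesis to force $\sigma_1,\dots,\sigma_{l-1}$ with the preceding $1+2+\dots+2^{l-2}$ batches.

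Now let $\sigma$ be $l$-good and $k\notin\sigma$. The first $2^l-1$ batches force $\sigma_1,\dots,\sigma_l$ with probability at least $\beta^{2^l-1}$. Independently, with probability at least $\beta$, the student's lottery number falls in the next batch and nobody before her in that batch lists $k$. The product is at least $\Lambda_k^{-K}$, proving (6).

**Step 2: Comparing the two best responses.** Suppose type $t$ uses a non-exceptional list $\sigma$ under the hidden lottery, and a list $\sigma'$ in round $r$ under the revealed lottery. With $\gamma:=1/(4K)$, we show that
$$
a_{rj}^\gamma\le\max_{k\in\sigma'}\Lambda_k^{1/2}a_{rk}^\gamma\qquad\text{for every }j\in\sigma. \tag{8}
$$

Let $i$ be the first entry of $\sigma$ that equals $j$ or lies outside $F$. Then $a_{rj}\le2a_{ri}$, and all entries before $i$ lie in $F$. If some $k\in\sigma'$ has $a_{rk}\ge a_{ri}/(2L)$, then $a_{rj}\le4La_{rk}$.

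Otherwise $i\notin\sigma'$, so we can pick $k\in\sigma'\setminus\sigma$. With probability at least $a_{ri}/2$, school $i$ is available in round $r$ while all of $\sigma'$ is taken. Replacing $k$ by $i$ in $\sigma'$ is not profitable, so $v_{tk}a_{rk}\ge v_{ti}a_{ri}/2$. Under the hidden lottery, replacing $i$ by $k$ in $\sigma$ gains at least $\Lambda_k^{-K}v_{tk}-v_{ti}$ by (6), so $v_{tk}\le\Lambda_k^Kv_{ti}$. Together these give $a_{rj}\le4\Lambda_k^Ka_{rk}$.

In both cases $a_{rj}\le\Lambda_k^{2K}a_{rk}$, which proves (8).

**Step 3: Decay of availability under the revealed lottery.** The mass of a *pair* $(r,\sigma)$ is the probability that $\sigma$ is submitted in round $r$. Put $B:=4\cdot3^L$, and call every pair $0$-regular.

For $l=1,\dots,L$ and each school $i$, consider the $(l-1)$-regular pairs with $\sigma_l=i$. Let $\tau_{il}$ be the first round by the end of which they have accumulated mass at least $B$, or $\infty$ if there is none. Those with $r\le\tau_{il}$ form the class $\mathcal C_{il}$, and the others are called $l$-regular. The classes are disjoint, and each has mass at most $B+1$.

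A pair is *regular* if it is $L$-regular and all its schools lie in $F$. A student who lists a school outside $F$ is matched with probability at least $1/2$, so such pairs have total mass at most $2R$. The irregular pairs therefore have total mass at most
$$
2R+L(B+1)|F|=O(R).
$$

Let $\mu_{rk}$ be the mass of the regular pairs in round $r$ that contain $k$, and put $M_{rk}:=\sum_{s\le r}\mu_{sk}$. We claim that
$$
a_{rk}\le\exp(-M_{rk}/4). \tag{9}
$$

Assume $a_{rk}>0$. Let $\widetilde{\mathbb P}$ and $\widetilde{\mathbb E}$ denote conditioning on $k$ being available in round $r$. Put $\theta_l:=3^{l-L-1}$ and
$$
U_l:=\big\{i:\ \tau_{il}<\infty,\ \ \widetilde{\mathbb P}(i\text{ is available in round }\tau_{il})>\theta_l\big\},\qquad U:=\bigcup_l U_l.
$$
Let $I_s$ indicate that round $s$ assigns a school in $U$. Let $P_s$ be the probability of this event given the earlier rounds, under the original law. Thus $P_s$ is the mass of the pairs $(s,\sigma)$ whose first available entry lies in $U$.

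Since $\mathbb E[e^{-I_s}\mid\text{earlier rounds}]\le e^{-P_s/2}$ and $\sum_sI_s\le|U|$, we have $\mathbb E\exp(\frac12\sum_sP_s)\le e^{|U|}$. Conditioning and applying Jensen's inequality gives
$$
\widetilde{\mathbb E}\sum_{s=1}^nP_s\le2|U|+2\ln(1/a_{rk}). \tag{10}
$$

We now bound the left side from below. If $(s,\sigma)$ is $d$-regular and $\sigma_d\notin U$, then $\sigma_d$ is available in round $s$ with $\widetilde{\mathbb P}$-probability at most $\theta_d$. This has two consequences.

- For a pair in $\mathcal C_{il}$ with $i\in U_l$, the first available entry lies in $U$ with $\widetilde{\mathbb P}$-probability at least $\theta_l-\sum_{d<l}\theta_d\ge3^{-L}/2$. These pairs have total mass at least $B|U|$.
- For a regular pair with $s\le r$ and $k\in\sigma$, some entry is certainly available. The same probability is then at least $1-\sum_{d\le L}\theta_d\ge1/2$. These pairs have total mass $M_{rk}$.

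The two families are disjoint, so the left side of (10) is at least $2|U|+M_{rk}/2$. This proves (9). Since $a_{rk}$ is nonincreasing in $r$, we obtain for every $s$
$$
\sum_{r\ge s}\mu_{rk}a_{rk}^\gamma\le a_{sk}^{\gamma/2}\sum_r\mu_{rk}e^{-\gamma M_{rk}/8}\le\frac8\gamma\,a_{sk}^{\gamma/2}. \tag{11}
$$

**Step 4: Combining the estimates.** Put $Q_r:=\sum_j\lambda_ja_{rj}^\gamma$, and let $e_r$ be the mass of the irregular pairs in round $r$. Draw a type together with her hidden list $\sigma$ and her revealed list $\sigma'$ for round $r$, so that $Q_r=n\,\mathbb E\sum_{j\in\sigma}a_{rj}^\gamma$. We bound each term by $1$ if $\sigma$ is exceptional or $(r,\sigma')$ is irregular, and by (8) otherwise:
$$
Q_r\le L\Big(L(L+1)|F|+ne_r+n\sum_{k\in F}\mu_{rk}\Lambda_k^{1/2}a_{rk}^\gamma\Big).
$$
By (11) and the Cauchy–Schwarz inequality,
$$
\frac1n\sum_{r\ge s}Q_r=O\Big(R+\sum_{k\in F}\sqrt{\Lambda_ka_{sk}^\gamma}\Big)=O\Big(R+\sqrt{|F|(Q_s+2|F|)}\Big)=O\big(R+\sqrt{RQ_s}\big).
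$$
Multiply by $s/n^2$ and sum over $s\in[n]$. With $Y:=\frac1n\sum_r(r/n)^2Q_r$, the left side is at least $Y/2$. The right side is $O(R+\sqrt{RY})$, again by Cauchy–Schwarz. Hence $Y=O(R)$.

Finally, $Q_r\ge\frac12\sum_{j\notin F}\lambda_j$ for every $r$. Therefore $\sum_{j\notin F}\lambda_j\le6Y=O(R)$, completing the proof. ∎

### B.2 Proof of Proposition 1

**Step 1: Changing variables.** Define $y_{rj}:=A^{-1}(\max\{z_{rj},1\})$. Then $y_{1j}=q_j$. Since $A(q)/q$ decreases, we have $(1-f)A(y)\le A((1-f)y)$ for $f\in[0,1]$. Hence
$$
y_{r+1,j}\le(1-f_{rj})\,y_{rj},\qquad\text{and in particular}\quad y_{rj}\le q_j. \tag{12}
$$

**Step 2: An invariant for all sets of schools.** We show by induction on $r$ that every nonempty set $S$ of schools satisfies
$$
\sum_{j\in S}y_{rj}\le\frac{|S|}{r+|S|-1}. \tag{13}
$$
For $r=1$, this holds because $\sum_jq_j=1$. Assume (13) in round $r$ and fix $S$. Put
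$$
k:=|S|,\qquad\theta:=\frac1{r+k},\qquad W:=\sum_{j\in S}y_{rj},\qquad c:=\max_{j\notin S}y_{rj},
$$
with $c:=0$ if $S=[n]$. Adding a maximizing school to $S$ and applying (13) gives $W+c\le(k+1)\theta$. This also holds for $S=[n]$, since $k/(r+k-1)\le(k+1)\theta$.

Let $U:=\{j:y_{rj}>c\}\subseteq S$, and put $k_1:=|U|$ and $k_2:=k-k_1$. Let $m$ be the mean of $y_{rj}$ over $U$, or $0$ if $U$ is empty. Then $W\le k_1m+k_2c$. Eliminating $c$ from the two inequalities gives
$$
W\le k\theta+\frac{k_1(m-\theta)}{k_2+1}.
$$
If $m>\theta$, then (13) applied to $U$ gives $1/\theta-1/m\le k_2+1$, so $m-\theta\le(k_2+1)m\theta\le(k_2+1)m^2$. Thus in all cases $W\le k\theta+k_1m^2$.

On the other hand, $y_{rj}\mathbf 1\{y_{rj}>c\}$ is a nondecreasing function of $z_{rj}$. Lemma 1 and (12) give
$$
\sum_{j\in U}y_{rj}f_{rj}\ge\sum_{j\in U}y_{rj}q_j\ge\sum_{j\in U}y_{rj}^2\ge k_1m^2.
$$
By (12), we conclude that $\sum_{j\in S}y_{r+1,j}\le W-k_1m^2\le k\theta$, completing the induction.

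**Step 3: Bounding utilities.** Taking $|S|=1$ in (13) gives $z_{rj}\le A(1/r)$ for every $j$. Therefore
$$
u^{(\mathrm R)}_{tr}=\max_jv_{tj}\alpha_jz_{rj}\le A(1/r)\,u^{(\mathrm H)}_t,
$$
which is the claimed bound.

For equality, take a single type that has the same value $v$ for schools $1,\dots,r$ and values every other school below $v/n$. Mixing uniformly over the first $r$ schools is a hidden equilibrium, with utility $v/A(1/r)$. There is a revealed equilibrium in which student $i$ applies to school $i$ for every $i\le r$, and it gives student $r$ utility $v$. ∎

### B.3 Proof of Theorem 2

#### B.3.1 Proof of bound (2a)

By Proposition 1 and (3),
$$
\frac{\mathrm{SW}^{(\mathrm R)}}{\mathrm{SW}^{(\mathrm H)}}\le\frac1n\sum_{r=1}^n\Big(1+\frac nr\Big)\le\ln n+2.
$$
For the lower bound, let $n$ be large and set
$$
\epsilon:=\frac{\ln\ln n}{\sqrt{\ln n}},\qquad D:=\lceil\epsilon^{-2}\rceil,\qquad k:=\Big\lceil\frac{\ln(1/\epsilon)}\epsilon\Big\rceil,\qquad M:=\sum_{d=0}^k(De^\epsilon)^d.
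$$
Then $\ln M=O(\sqrt{\ln n}\,\ln\ln n)$. We describe the economy through Lemma 2, with one distinguished school called school $0$.

**Step 1: Delaying applications to a school.** For $x\ge(\ln n)/n$, an *$x$-tree* is a complete $D$-ary tree of schools of depth $k$. A school at depth $d$ is the home of types with total prior $x_d:=xe^{\epsilon d}$, so the tree has total prior $Mx$.

A leaf is the home of one type. An internal school is the home of $D$ equally likely types, one per child, each with weight $e^{-\epsilon^2}$ on that child. All these types also have weight $1/2$ on school $0$. No type from outside the tree will have a non-root school of the tree in her support.

Define $T_k:=0$ and $T_d:=T_{d+1}+(\epsilon-4\epsilon^2)/x_{d+1}$. Then
$$
T_dx_d=(\epsilon-4\epsilon^2)\frac{1-e^{-\epsilon(k-d)}}{e^\epsilon-1}\le1,\qquad c:=T_0x\ge1-6\epsilon,
$$
where $c$ does not depend on $x$. We claim that under the revealed lottery, no type with home at depth $d$ applies to her home in a round $r\le T_d$.

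The claim is vacuous for $d=k$. Suppose it holds at depth $d+1$. Consider a type with home $i$ at depth $d$, her child school $j$, and a round $r\le T_d$. The flows to $j$ before round $r$ sum to at most
$$
(T_d-T_{d+1})x_{d+1}+T_dx_d/D\le\epsilon-3\epsilon^2.
$$
Hence $a_{rj}\ge1-\epsilon+3\epsilon^2>e^{-\epsilon+2\epsilon^2}$. By (3), we also have $A(x_d)/A(x_{d+1})\le e^{-\epsilon}/(1-1/n)\le e^{-\epsilon+\epsilon^2}$. Thus $e^{-\epsilon^2}z_{rj}>A(x_d)\ge z_{ri}$, proving the claim.

In particular, no type of the tree applies to the root in a round $r\le c/x$.

**Step 2: Assembling the economy.** Put
$$
p:=\frac{\epsilon^2}{8M\ln n},\qquad x^{(i)}:=\frac pD\,e^{-\epsilon i}.
$$
Let $I$ be the largest index with $x^{(I)}\ge(\ln n)/n$. Then $I+1\le\epsilon^{-1}\ln n$ and
$$
\epsilon I=\ln n-O\big(\sqrt{\ln n}\,\ln\ln n\big). \tag{14}
$$
For each *level* $i=0,\dots,I$, take $N_i:=\lceil p/(\epsilon x^{(i)})\rceil$ disjoint $x^{(i)}$-trees. Their total prior over all levels is at most $(I+1)\cdot2pM/\epsilon\le1/4$.

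Add *flexible* types with total prior $p$. Such a type is drawn by choosing, independently and uniformly, a home among $D$ new schools and one root from each level. She has weight $e^{-\epsilon}$ on each chosen root.

The remaining prior, which is at least $1/2$, goes to a type with support $\{0\}$. This support is disjoint from those of the flexible types, so Lemma 2 applies. Every school used has $q_j\ge(\ln n)/n$, so fewer than $n$ schools are used.

**Step 3: Welfare under the hidden lottery.** Each non-flexible type has weight at least $1/2$ on school $0$, and $A(q_0)\ge n/2$. Her utility is therefore at most $4/n$. All flexible types have the same utility $u$, and (3) gives
$$
\frac1u\le A(x^{(0)})+\sum_{i=0}^IA(x^{(i)})+1=O\Big(\frac{np}{\epsilon D}\Big).
$$
Thus $npu=\Omega(1/\epsilon)$, and $\mathrm{SW}^{(\mathrm H)}\le npu+4\le(1+O(\epsilon))\,npu$.

**Step 4: Welfare under the revealed lottery.** Consider a round $r$ with $c/x^{(0)}\le r\le c/x^{(I)}$. This interval lies within $[1,n]$. Let $i$ be the first level with $r\le c/x^{(i)}$, so that $x^{(i)}\ge e^{-\epsilon}c/r$.

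By Step 1, only flexible types have applied to a root $j$ of level $i$ before round $r$. Their flows to $j$ sum to at most $rp/N_i\le\epsilon$. Therefore
$$
z_{rj}\ge(1-\epsilon)\,nx^{(i)}\ge(1-O(\epsilon))\,n/r.
$$
Every flexible student in round $r$ thus has utility at least $(1-O(\epsilon))\,un/r$. Summing over these rounds gives
$$
\mathrm{SW}^{(\mathrm R)}\ge(1-O(\epsilon))\,npu\,\big(\epsilon I-O(1)\big).
$$
Combining this with Step 3 and (14) completes the proof. ∎

#### B.3.2 Proof of bound (2b)

Fix $L\ge2$ and let $n$ be large. Define constants $c:=\frac12(8L)^{1-L}$, $c_1:=c/4$ and $c_2:=c/2^{L+2}$. For a small constant $c_0=c_0(L)>0$ chosen below, set
$$
\lambda:=\big\lfloor c_0n^{(L-1)/(3L-2)}\big\rfloor,\qquad\epsilon:=c_1\lambda^{1-L},\qquad\delta:=n^{-2L-2},\qquad\eta:=n^{-3L-3}.
$$
There are $L$ *popular* schools $d_1,\dots,d_L$, another $\lambda$ *prize* schools, and $S:=n-L-\lambda$ *ordinary* schools. The types are as follows.

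| Type | Prior | Valuations before normalization |
|---|---|---|
| specialist $i$, for each prize $i$ | $1/n$ | $1$ for prize $i$ |
| generalist $i$, for each prize $i$ | $\lambda/n$ | $1+\epsilon$ for prize $i$, and $1$ for each ordinary school |
| local $j$, for each ordinary school $j$ | equal shares of the rest | $n^{-2l}$ for $d_l$, and $\delta$ for school $j$ |

Unspecified valuations are $\eta$ for ordinary schools and $\eta/4$ for all other schools. Locals have total prior $1-o(1)$. We analyze best responses with these valuations, and normalize them to unit sum when computing welfare.

**Step 1: Welfare under the hidden lottery.** We first show that all locals submit $(d_1,\dots,d_L)$. Suppose their lists all begin with $d_1,\dots,d_{l-1}$. With probability at least $1/(2n)$, a student has lottery number $l$ and is preceded only by locals, who take exactly these schools. A local list that omits $d_l$ has all its remaining entries worth at most $n^{-2l-2}$. Replacing one of them by $d_l$ gains at least $n^{-2l}/(2n)-n^{-2l-2}>0$. The claim follows by induction on $l$.

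Consequently, the number of ordinary schools taken is at most the number $Z$ of non-locals, which is binomial with mean $\lambda(\lambda+1)$. A uniformly random set of $L-1$ ordinary schools is entirely taken with probability at most
$$
\mathbb E(Z/S)^{L-1}=O\big((\lambda^2/n)^{L-1}\big).
$$
We choose $c_0$ so that this is at most $\epsilon/\lambda$.

By listing prize $i$ with such a set, generalist $i$ obtains at least $1+\epsilon\alpha_i-\epsilon/\lambda$. Without prize $i$, she obtains at most $1$. If $\alpha_i>1/\lambda$, every generalist $i$ would list the prize first, which forces $\alpha_i\le1/A(\lambda/n)\le1/\lambda$. Hence $\alpha_i\le1/\lambda$ for every prize.

After normalization, specialists contribute at most $\lambda(1/\lambda+\eta)$ to welfare, generalists at most $2\lambda^2/S$, and locals at most $L$. Thus $\mathrm{SW}^{(\mathrm H)}=O(1)$.

The remaining steps concern rounds $r\le c_2n$ under the revealed lottery.

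**Step 2: Only its specialists and generalists take a prize.** Suppose a student is assigned a school worth $\eta/4$ to her with positive probability. Then the event $E$ that all her listed schools worth at least $\eta$ are taken has positive probability. Replace that entry by a uniformly random unlisted ordinary school. At least half of these schools are available, so her expected payoff on $E$ rises from at most $\eta/4$ to at least $\eta/2$. Outside $E$ she loses nothing. This contradicts equilibrium.

**Step 3: Locals move to ordinary schools.** Put $\Phi_r:=\sum_ln^{-2l}a_{r,d_l}$. By listing $j$ and the popular school with the largest term in this sum, local $j$ obtains at least $\Phi_r/(2L)+\delta a_{rj}$. Any list yields her at most $\delta a_{rj}+\eta$ from non-popular schools. Her equilibrium list therefore yields at least $\Phi_r/(2L)-\eta$ from popular schools. Since locals have prior at least $1/2$,
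$$
\Phi_{r+1}-2L\eta\le\Big(1-\frac1{4L}\Big)(\Phi_r-2L\eta).
$$
From round $r_0:=\lceil\ln^2n\rceil$ onward, we thus have $\Phi_r\le3L\eta$. In particular, the probability that some popular school is available in round $r_0$ is at most $n^{-L}$. Moreover, local $j$ lists $j$ in any round $r\ge r_0$ with $a_{rj}\ge n^{-L}$, because $\delta n^{-L}>(3L+1)\eta$. It follows that
$$
\mathbb P\big(\text{a local }j\text{ appears in rounds }[r_0,r)\text{ and }j\text{ is available in round }r\big)\le n^{-L}. \tag{15}
$$
This is trivial if $a_{rj}<n^{-L}$. Otherwise all those locals list $j$, and the event requires a popular school to be available in round $r_0$.

**Step 4: Generalists leave the prizes.** Fix a prize $i$. Let $g_r\le\lambda/n$ be the probability that student $r$ is a generalist $i$ who lists it. We claim that $g_r=0$ whenever $\sum_{r_0\le s<r}g_s\ge1$.

Under this condition, $m:=r-r_0\ge n/\lambda$. Hence $m\ge r/2$, and $x:=r/n$ lies in $[1/\lambda,c_2]$. Fix a list containing prize $i$, and let $T$ be its set of ordinary schools, so that $|T|\le L-1$.

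With probability at least $1-e^{-1}-o(1)\ge1/2$, the rounds $[r_0,r)$ contain a generalist $i$ who lists the prize and at least $m/2$ locals. Condition on which rounds have locals and on the types and lists in the other rounds. The indices $j$ of the locals are then independent and uniform. Split the locals into $L-1$ groups of size at least $m/(2L)$. Each group contains a local with a prescribed index with probability at least $m/(4Ln)\ge x/(8L)$. Together with (15), this gives
$$
\mathbb P\big(i\text{ and all of }T\text{ are taken by round }r\big)\ge cx^{L-1}-Ln^{-L}.
$$
The fixed list therefore gives generalist $i$ at most $1+\epsilon+\eta+Ln^{-L}-cx^{L-1}$. A uniformly random list of $L$ ordinary schools gives her at least $1-(r/S)^L$. We have
$$
\epsilon\le\tfrac c4x^{L-1},\qquad(r/S)^L\le2^Lc_2x^{L-1}=\tfrac c4x^{L-1},\qquad\eta+Ln^{-L}=o(x^{L-1}).
$$
The random list is thus strictly better, proving the claim.

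**Step 5: Welfare under the revealed lottery.** Step 4 gives $\sum_{r\le c_2n}g_r\le1+(r_0+1)\lambda/n\le2$. By Step 2, in each round $r\le c_2n$, prize $i$ is available with probability at least
$$
\prod_{s<r}\Big(1-g_s-\frac1n\Big)\ge e^{-6}.
$$
The expected number of specialists in these rounds is $\Omega(\lambda)$, and each has normalized valuation $1-o(1)$ for her prize. Hence $\mathrm{SW}^{(\mathrm R)}=\Omega(\lambda)$. Together with Step 1, this proves (2b). ∎
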